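\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{Main}{Theorem \ref{main}}
\newtheorem*{Mader}{Mader's Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\cP}{{\mathcal P}}

\begin{document}
\title{An orientation theorem for hyperfinite graphings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nash-Williams showed that every finite $2k$-edge-connected graph has a
$k$-arc-connected orientation. We determine exactly when such an orientation
can be chosen measurably on a hyperfinite graphing. The only obstruction is a
parity condition on the end cuts of two-ended components. It follows that on
one-ended amenable unimodular graphs the orientation can be a factor of iid.
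\end{abstract}
\maketitle

\section{Introduction and Preliminaries}

Orientations that preserve the connectivity of a graph are a classical subject
of graph theory and combinatorial optimization. Orientation problems appear
also in ergodic theory and probability, where the graphs are infinite and the
directions have to be chosen measurably.

Robbins \cite{R} proved that a finite $2$-edge-connected graph has a strongly
connected orientation. Nash-Williams \cite{NW} proved that a finite
$2k$-edge-connected graph has a $k$-arc-connected one. His method is to add
edges that make all degrees even without enlarging any cut too much, and then
to follow an Euler tour. Lov\'asz \cite{Lo} found a proof by splitting off
edges; see also Kir\'aly and Szigeti \cite{KS} on the construction of the added
edges.

For infinite graphs compactness is not enough, as it gives no control over
infinite cuts. Thomassen \cite{Th} showed that edge-connectivity $8k$ suffices
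and Assem \cite{As} lowered this to $4k$. Assem, Koloschin and Pitz \cite{AKP}
obtained the bound $2k$ for locally finite graphs with countably many ends.
These constructions exhaust the graph starting from a chosen vertex, so they are
not measurable.

Work in the measurable setting has concentrated on prescribing degrees
(\cite{Tho}, \cite{BHT}). An orientation is \emph{balanced} if in-degree equals
out-degree at every vertex. Bowen, Kun and Sabok \cite{BKS} showed that
one-ended hyperfinite regular graphings of even degree have measurable balanced
orientations, and Bowen, Poulin and Zomback \cite{BPZ} proved an analogue for
Baire category. Bencs, Hru\v{s}kov\'a and T\'oth \cite{BHT} observed that an odd
cut between two ends can be an obstruction. A balanced orientation need not be
strongly connected: direct all edges of $\mathbb Z^2$ up and to the right.

In this paper we solve the measurable version of Nash-Williams' orientation
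problem for hyperfinite graphings, with the optimal connectivity $2k$ and with
no assumption on the degrees beyond local finiteness.

Our graphs are locally finite and may have loops and parallel edges. Let $C$ be
a component of a graph $G$ and let $\emptyset\ne S\subsetneq C$. The \emph{cut}
$\delta(S)$ is the set of edges with exactly one end in $S$. Its \emph{sides}
are $S$ and $C\setminus S$, and its size is $d(S)=d_G(S)$. It \emph{splits} a set
that meets both sides. An \emph{end cut} is a finite cut with two infinite
sides. We write $\lambda_G(u,v)$ for the least size of a cut separating $u$ from
$v$, with $\lambda_G(u,u)=\infty$. By Menger's theorem this is the maximum number
of edge-disjoint paths joining $u,v$. An orientation is
\emph{$k$-arc-connected} if for any two vertices $u,v$ in a component there are
$k$ edge-disjoint finite directed paths from $u$ to $v$.

A \emph{graphing} is a Borel graph $G$ on a standard Borel space $V$, with a
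finite measure $\mu$ preserved by all Borel partial bijections that move points
within their components. We discard null unions of components without mention.
The graphing is \emph{hyperfinite} if there are successively coarser Borel
partitions $\cP_1,\cP_2,\dots$ of the components into finite \emph{cells}, such
that every finite subset of a component lies eventually in one cell. In this
case every component has at most two ends \cite{Ad}.

We fix $k\ge1$. A finite set of vertices $X$ in a component is \emph{tight} if
$d(X)=2k$. A two-ended component is \emph{rigid} if each of its vertices lies in
a tight set. It is \emph{odd} if it is rigid and has an end cut of odd size that
splits no tight set. Our main result is the following.

\begin{Main}
Let $G$ be a hyperfinite graphing whose components are $2k$-edge-connected. Then
$G$ has a measurable $k$-arc-connected orientation if and only if one can choose
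measurably one of the two ends of each odd component. In particular such an
orientation exists if no component has two ends.
\end{Main}

We deal with finite cuts by a measurable form of Lov\'asz's argument, and with
infinite cuts by placing sparse strongly connected subgraphs at all scales.
Random graphs are discussed in section \ref{gen}.

We will use some standard facts on graphings (see \cite{KM}). Choices among
finitely many alternatives can be made in a Borel way. Any Borel family of
finite sets, each lying in a component, has a Borel maximal disjoint subfamily.
Moreover:
\begin{enumerate}
\item[(F1)] If a Borel map $f$ moves points within their components then its
fibres are finite and $\mu(f(A))\le\mu(A)$ for Borel $A$.
\item[(F2)] If $K(v)$ is a finite subset of the component of $v$, depending in a
Borel way on $v$, then $\mu\{v:K(v)\cap A\ne\emptyset\}\to0$ as $\mu(A)\to0$.
\item[(F3)] If a Borel set $A$ meets a component, then it has infinitely many
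points on each side of each end cut of that component.
\end{enumerate}
To see (F3) map each vertex to a nearest point of $A$. If $A$ had finitely many
points on one side, this side would have finite image, contrary to (F1).

\section{Reductions}

In this section all components of $G$ are infinite and $2k$-edge-connected.
Informally, a reduction of $G$ joins the edges into trails and sets some trails
aside, in such a way that the others are the edges of a smaller
$2k$-edge-connected graph.

\begin{Def}
A \emph{reduction} of $G$ is a pair $(G',M)$, where $G'$ is a graph on a set
$V'\subset V$ and $M$ is a graph on $V$, together with a partition of $E(G)$
into finite trails, such that the following hold:

1. The trails correspond bijectively to the edges of $G'$ and of $M$, each trail
having the same ends as its edge.

2. For each component $C$ of $G$, the set $C\cap V'$ is an infinite
$2k$-edge-connected component of $G'$.

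3. $d_G(S)-d_M(S)\ge2k$ for every finite cut $\delta(S)$ of $G$.
\end{Def}

A trail crosses a cut an odd number of times exactly when the cut separates its
ends. So for any finite cut
\begin{equation}\label{cross}
d_G(S)-d_M(S)-d_{G'}(S\cap V')\quad\text{is even and non-negative.}
\end{equation}

\begin{Lem}\label{compose}
If $(G',M)$ is a reduction of $G$ and $(G'',M')$ is a reduction of $G'$, then
$(G'',M\cup M')$ is a reduction of $G$.
\end{Lem}
\begin{proof}
Only condition 3 needs proof. If $\delta(S)$ does not split the part of $V'$ in
its component then $d_{M'}(S)=0$. Otherwise (\ref{cross}) gives
$d_G(S)-d_M(S)\ge d_{G'}(S\cap V')\ge d_{M'}(S)+2k$.
\end{proof}

To \emph{split off} a vertex $w$ of even degree with no loops is to pair its
edges, replace each pair $uw,wv$ by an edge $uv$, and delete $w$. We recall
(\cite{Ma}, \cite{Fr}):

\begin{Mader}
Let $w$ be a vertex of even degree in a finite graph, incident with no loop and
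no bridge. Then $w$ can be split off so that $\lambda(u,v)$ is unchanged for all
other vertices $u,v$.
\end{Mader}

\begin{Def}
Let $H$ be a finite induced subgraph of $G$. An edge $uv$ of $H$ is \emph{good}
if $\lambda_H(u,v)\ge2k$. A vertex of $H$ is \emph{inner} if all its edges in $G$
are good edges of $H$. A \emph{move} in $H$ is one of the following:

a. Delete an edge $uv$ of $H$ with $\lambda_H(u,v)\ge2k+1$, for instance a loop,
and put it in $M$.

b. Split off an inner vertex of even degree with no loops, applying Mader's
theorem to $H$.
\end{Def}

Moves preserve $\min(\lambda_H(u,v),2k)$ for all remaining vertices. The edges
created by move b are good, because the relation $\lambda_H\ge2k$ is transitive.
So the set of vertices that are not inner never changes. Each move decreases the
number of edges of $H$.

\begin{Lem}\label{moves}
Perform a sequence of moves in each member of a family of disjoint finite
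induced subgraphs of $G$. Then the result $(G',M)$ is a reduction of $G$.
\end{Lem}
\begin{proof}
Condition 1 is clear. Each component keeps infinitely many vertices, since only
inner vertices are removed.

Suppose that one move turns $H$ into $H'$, and that $d_{H'}(S')<2k$. Then $S'$
does not separate the ends of the deleted edge, or two neighbours of the vertex
split off. So $S'$ extends to a set $S$ with $d_H(S)=d_{H'}(S')$. Undoing all the
moves in this way, we extend any cut of $G'$ of size less than $2k$ to a cut of
$G$ of the same size. This proves condition 2.

Condition 3 is obvious for one move, so by lemma \ref{compose} it holds for
finitely many. In general, an edge of $M$ crossing a finite cut $\delta(S)$ comes
from one of the finitely many subgraphs that contain an edge of $\delta(S)$. So
condition 3 follows from the finite case.
\end{proof}

\begin{Lem}\label{count}
Suppose that no move is possible in $H$, and let $B$ be the set of vertices of
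$H$ that are not inner. Then $|V(H)|\le3|B|$.
\end{Lem}
\begin{proof}
There are no loops, and every inner vertex has odd degree, hence degree at least
$2k+1$. Take a Gomory--Hu tree of $H$ \cite{GH}. This is a tree on $V(H)$ such
that $\lambda_H(u,v)$ is the least size of the cuts of $H$ defined by the tree
edges between $u$ and $v$. Contract the tree edges whose cuts have size more than
$2k$, and call the resulting tree $T$. Its nodes $t$ correspond to the classes
$X_t$ of a partition of $V(H)$. No class spans an edge, since move a is
impossible. If $T$ has one node then $V(H)=B$, so assume that it has more.

Each edge at $X_t$ lies in the cut of a tree edge at $t$. Therefore
$(2k+1)|X_t\setminus B|\le2k\deg_T(t)$, and
$$|X_t\setminus B|\le\deg_T(t)-1 .$$
In particular $X_t$ meets $B$ if $t$ is a leaf. Suppose that $\deg_T(t)=2$ and
that $X_t$ misses $B$. Then $X_t$ is a single vertex $v$ of odd degree, so the
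two cuts at $t$ have sizes of different parity. One of them has size less than
$2k$ and contains no good edge. All edges at $v$ lie then in the other, which is
impossible as $\deg(v)>2k$.

It follows that $T$ has at most $|B|$ nodes of degree at most $2$, and so at most
$2|B|$ nodes. Hence $|V(H)\setminus B|\le\sum_t(\deg_T(t)-1)\le2|B|$.
\end{proof}

\begin{Cor}\label{small}
If $G$ is a hyperfinite graphing and $\varepsilon>0$, then $G$ has a Borel
reduction with $\mu(V')<\varepsilon$.
\end{Cor}
\begin{proof}
Let $B_n$ be the set of vertices that are not inner in their cell of $\cP_n$.
The ends of any edge other than a loop are joined by $2k$ edge-disjoint finite
paths, so $\mu(B_n)\to0$. Perform moves in each cell for as long as possible. By
lemmas \ref{moves} and \ref{count} we get a reduction with
$\mu(V')\le3\mu(B_n)$.
\end{proof}

We remark that $G'$, with the restriction of $\mu$, is again a hyperfinite
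graphing.

\section{Orientations}

Finite components can be oriented by Nash-Williams' theorem. So until the proof
of theorem \ref{main} we let $G$ be a hyperfinite graphing whose components are
infinite and $2k$-edge-connected.

\subsection{Pairings}

\begin{Def}
A \emph{pairing} of $G$ is a Borel graph $M$ on $V$, with edges inside the
components of $G$, such that all degrees of the edge-disjoint union $G+M$ are
even and $d_G(S)-d_M(S)\ge2k$ for every finite cut $\delta(S)$ of $G$.
\end{Def}

We do not require $M$ to be a matching. Note that $G$ and $G+M$ have the same
sets of finite boundary, and so the same ends.

\begin{Lem}\label{pairing}
$G$ has a pairing.
\end{Lem}
\begin{proof}
By corollary \ref{small} and lemma \ref{compose} there are successive Borel
reductions $(G_n,M_n)$ of $G$ whose vertex sets $V_n$ decrease to a null set. Let
$M=\bigcup M_n$. If $v\notin V_n$ then $\deg_G(v)\equiv\deg_{M_n}(v)\pmod2$, and
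no later edge of $M$ is incident with $v$. The inequality holds for $M$ since it
holds for each $M_n$.
\end{proof}

\begin{Lem}\label{criterion}
Let $M$ be a pairing. Suppose that $G+M$ is oriented so that:

a. In every finite cut the numbers of edges in the two directions differ by at
most $1$.

b. Every infinite cut of $G$ with connected sides contains infinitely many edges
of $G$ in each direction.

\noindent Then the induced orientation of $G$ is $k$-arc-connected.
\end{Lem}
\begin{proof}
Otherwise, by Menger's theorem, there is a nonempty proper subset $S$ of a
component $C$ with fewer than $k$ edges of $G$ directed out of it. Replace $S$
by one of its components, and then by the complement of a component of
$C\setminus S$. This creates no new outgoing edges and makes both sides
connected. By b the cut is finite. By a the number of outgoing edges of $G$ is at
least $\lfloor(d_G(S)+d_M(S))/2\rfloor-d_M(S)\ge k$, a contradiction.
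\end{proof}

\begin{Lem}\label{ears}
Let $W$ be a finite graph with even degrees and let $N$ be a subgraph whose
components are $2$-edge-connected. Then $W$ has a balanced orientation in which
each component of $N$ is strongly connected.
\end{Lem}
\begin{proof}
Take an ear decomposition of each component of $N$, as in \cite{R}. The
component is strongly connected as soon as each ear is a directed path or cycle,
whichever direction it has. Replace each ear by one edge with the same ends. The
degrees stay even, so the new graph has a balanced orientation. Direct each ear
like the edge that replaced it.
\end{proof}

\subsection{Tight sets and end cuts}

Assume in this subsection that all components have two ends. Any two end cuts of
a component have sides that differ by a finite set. So if $M$ is a pairing, the
end cuts of a component of $G+M$ all have the same parity. We will show that it
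can be made even unless the component is odd.

\begin{Def}
A \emph{wall} is a finite connected set of vertices that separates the two ends
of its component.
\end{Def}

Each component contains a two-way infinite sequence of disjoint walls running
from one end to the other, with finitely many vertices between any two of them.
A cut of size $n$ splits at most $n$ of these walls.

\begin{Lem}\label{tight}
Every tight set is connected and lies in a unique maximal tight set. Distinct
maximal tight sets are disjoint.
\end{Lem}
\begin{proof}
Let $X$ be tight. It is connected, since each of its components has at least
$2k$ edges leaving it. It contains no wall, as otherwise its complement would
have two infinite components, each sending at least $2k$ edges to $X$. So $X$
meets at most $2k$ members of a family of disjoint walls.

Given a vertex $x$, choose $2k+1$ disjoint walls on each side of $x$. Let $R(x)$
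be the finite set formed by the two outermost of these walls and the vertices
between them. A tight set containing $x$ misses a wall on each side, so it lies
in $R(x)$. Finally, if two tight sets $X,Y$ meet then
$$d(X\cup Y)\le d(X)+d(Y)-d(X\cap Y)\le2k,$$
so $X\cup Y$ is tight. The lemma follows.
\end{proof}

An end cut splits only finitely many maximal tight sets. Adding them to one side
we obtain an end cut that splits no tight set.

\begin{Lem}\label{eliminate}
Let $H$ be a finite induced subgraph and let $X$ be a set of inner vertices of
$H$ with $d(X)\le2k$. Then there is a sequence of moves at vertices of $X$ and
edges inside $X$ that removes all of $X$ and preserves
$\min(\lambda_H(x,y),2k+1)$ for all $x,y\notin X$.
\end{Lem}
\begin{proof}
Perform such moves for as long as possible. We keep writing $H,X$ for what
remains of them. By (\ref{cross}) we always have $d(X)\le2k$.

Move b preserves $\lambda_H$. Suppose that after deleting an edge $uv$ inside
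$X$ there is a set $S$ with $d_H(S)\le2k$ that separates $x$ from $y$ and $u$
from $v$. As $d(S\cap X)\ge2k$, submodularity gives $d_H(S\cup X)\le d_H(S)$. The
set $S\cup X$ separates $x$ from $y$ but not $u$ from $v$. So
$\min(\lambda_H(x,y),2k+1)$ did not drop.

Suppose now that $X\ne\emptyset$ at the end, and let $Y\subset X$ be a minimal
nonempty set with $d(Y)\le2k$. It is connected, and it is not a single vertex,
since move b would then apply. So it spans an edge $uv$, and $\lambda_H(u,v)=2k$
since move a does not apply. Let $z\notin Y$ be a neighbour of $Y$. Choose $S$
separating $u$ from $v$ with $d_H(S)=2k$ and $z\notin S$. A path of good edges
joins $u$ to $z$, so $d_H(S\cup Y)\ge2k$. By submodularity $d(S\cap Y)\le2k$,
which contradicts the choice of $Y$.
\end{proof}

\begin{Lem}\label{lower}
Suppose that no component of $G$ is rigid, and that in each component the least
size of an end cut is $m>2k$. Then $G$ has a Borel reduction in which no
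component is rigid and each component has an end cut of size less than $m$.
\end{Lem}
\begin{proof}
By (\ref{cross}) and (F3) an end cut of $G$ induces an end cut, of no greater
size, in any Borel reduction. In particular the reduced components have two
ends.

Fix a component $C$ and let $I$ be the set of its vertices that lie in no tight
set. Every cut of size $2k$ has a finite side, so $\lambda_G(x,y)\ge2k+1$ for
$x,y\in I$.

The sides of an end cut of size $m$ are connected. If such a cut splits a finite
set $F$, it splits every wall lying between $F$ and any of its edges. Hence only
finitely many such cuts split $F$. We claim that there are end cuts of size $m$
with sides
$$S_0\subset S_1\subset\dots\subset S_{m+1}$$
such that each $S_{i+1}\setminus S_i$ meets $I$. Given $S_i$, use (F3) to choose
a finite connected set $F$ containing the ends of the edges of $\delta(S_i)$ and
a vertex of $I\setminus S_i$. By (F3) again, infinitely many vertices outside
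$S_i$ are incident with end cuts of size $m$. So one of these cuts does not split
$F$ and has an edge with both ends outside $S_i$. Its side missing $F$ is
connected, so it misses $S_i$. Let $S_{i+1}$ be the other side.

The set $P=S_{m+1}\setminus S_0$ is finite. Let $Q$ be the union of $P$ with the
maximal tight sets that meet it. Choose $x\in I$ so far away that a set $R(x)$ as
in the proof of lemma \ref{tight} has no vertex or neighbour in $Q$. Let $H$ be a
finite induced subgraph containing $Q$, $R(x)$ and their neighbours, so large
that all vertices of $Q$ are inner and $\lambda_H\ge2k+1$ on $P\cap I$.

Using lemma \ref{eliminate}, remove one after the other the maximal tight sets
that meet $P$. What remains of $P$ is $P\cap I$, and at most $2m$ edges leave it.
It is the union of the $m+1$ nonempty sets $I\cap(S_{i+1}\setminus S_i)$, and at
least $2k$ edges leave each of these. So some edge joins two of them, and it
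crosses some $S_i$. We may delete it by move a. This gives an end cut of size
less than $m$, and no edge at $R(x)$ has been touched.

The finite subgraphs $H$ that admit such a sequence of moves and such a set
$R(x)$ form a Borel family. Perform the moves in the members of a Borel maximal
disjoint subfamily. By lemma \ref{moves} we get a reduction, and each of its
components has an end cut of size less than $m$. For each member of the
subfamily, the walls defining $R(x)$ are still walls. A tight set of the
reduction containing $x$ would therefore lie in $R(x)$, and so it would be tight
in $G$. Thus no component is rigid.
\end{proof}

\begin{Lem}\label{even}
$G$ has a pairing $M$ such that $G+M$ has even end cuts in every component that
is not odd.
\end{Lem}
\begin{proof}
No edge of a pairing leaves a tight set. So in a rigid component no edge of a
pairing crosses an end cut that splits no tight set, and any pairing will do.

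We may assume then that no component is rigid. Sort the components by the least
size of an end cut and apply lemma \ref{lower} repeatedly. We obtain a Borel
reduction $(G',M_0)$ in which every component has an end cut $\delta(S')$ of size
$2k$. Let $M'$ be a pairing of $G'$. As in lemmas \ref{compose} and
\ref{pairing}, $M=M_0\cup M'$ is a pairing of $G$. Changing a side of an end cut
of $G$ by a finite set, we find an end cut $\delta(S)$ of $G$ with
$S\cap V'=S'$. We have $d_{M'}(S)=0$, so $d_G(S)+d_M(S)$ is even by
(\ref{cross}).
\end{proof}

\begin{Lem}\label{two}
If an end of each odd component can be chosen measurably, then $G$ has a
measurable $k$-arc-connected orientation.
\end{Lem}
\begin{proof}
Let $M$ be given by lemma \ref{even} and put $\Gamma=G+M$. Every wall lies in a
finite $2$-edge-connected subgraph $N$ of $G$, and there is a wall $Z$ disjoint
from $N$ that separates the ends in $\Gamma$ as well. Take a Borel maximal
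disjoint family of finite connected sets containing such a pair $N,Z$, and fix a
pair in each. By (F3) the chosen pairs occur arbitrarily far towards both ends.

For each $Z$ pick an infinite component $D$ of $\Gamma-Z$. In an odd component
pick the one that does not contain the chosen end. Let $O$ be the set of
vertices of $Z$ with an odd number of edges of $\Gamma$ to $D$. Then
$|O|\equiv d_\Gamma(D)\pmod 2$. Recall that in a finite connected graph any
vertex set of even size is the set of odd vertices of some subgraph. So we can
add edges inside $Z$ to the edges incident with $D$ and obtain a subgraph $E_Z$
with the following property: all degrees of $E_Z$ are even, except that in an odd
component one vertex $z\in Z$ has odd degree.

Call two edges of a component of $\Gamma$ equivalent if each $E_Z$ contains both
or neither. The classes are finite graphs, lying between consecutive walls
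$Z,Z'$, and each $N$ lies in one class. In a component that is not odd each class
has even degrees, and we orient it by lemma \ref{ears}.

In an odd component the class between $Z$ and $Z'$ has exactly two odd vertices
$z,z'$, where $Z'$ is the wall nearer to the chosen end. Add an edge $z'z$ and
apply lemma \ref{ears}. Reversing everything if necessary, assume that this edge
points to $z$, and remove it.

In both cases we get a balanced orientation of $\Gamma$. The net flow across an
end cut is $0$ in the first case and $\pm1$ in the second. So condition a of
lemma \ref{criterion} holds. An infinite cut has edges arbitrarily far towards
some end. If its sides are connected it splits infinitely many of the subgraphs
$N$, which are strongly connected. So condition b holds too.
\end{proof}

\subsection{One-ended components}

Assume now that all components have one end. Fix a pairing $M$ and put
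$\Gamma=G+M$. We will use the fact that a one-ended hyperfinite graphing has a
Borel spanning subgraph that is a one-ended tree in each component
(\cite{CGMT}, see also \cite{Ti}). The use of such a tree to correct parities on
a small connected set follows \cite{BKS} and \cite{BPZ}.

\begin{Lem}\label{sparse}
For every $\varepsilon>0$ there is a Borel subgraph $U$ of $G$ such that
$\mu(V(U))<\varepsilon$, the part of $U$ in each component of $G$ is
$2$-edge-connected, and all components of $\Gamma-V(U)$ are finite.
\end{Lem}
\begin{proof}
In a one-ended spanning tree each vertex has a parent and finitely many
descendants. For a Borel set $A$ let $A^+$ be the union of $A$ with all its
ancestors. Let $L_j$ be the set of vertices that have a descendant at tree
distance $j$. Then $\mu(L_j)\to0$, and $\mu(A^+)\le j\mu(A)+\mu(L_j)$ by (F1).
So $\mu(A^+)\to0$ as $\mu(A)\to0$.

Let $B$ be the set of ends of edges of $\Gamma$ that join different cells of
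$\cP_n$. For each $v\in B^+$ choose an edge $e(v)$ of $G$, not in the tree, that
leaves the set formed by $v$ and its descendants. There is one because $G$ has no
bridges. The fundamental cycle of $e(v)$ contains the edge from $v$ to its
parent. Let $U$ be the union of these cycles.

In each component of $G$ the graph $U$ is connected, since $B^+$ spans a subtree,
and each of its edges lies in a cycle. As $B\subset V(U)$, the components of
$\Gamma-V(U)$ are finite. If $A$ is the set of ends of the edges $e(v)$, then
$\mu(A)\le2\mu(B^+)$ and $V(U)\subset A^+$. So $\mu(V(U))\to0$ as $n\to\infty$.
\end{proof}

We say that a subgraph $N$ \emph{encloses} a vertex $v$ if $v$ lies in a finite
component of $G-V(N)$.

\begin{Lem}\label{level}
Let $\varepsilon>0$.

a. There is a Borel subgraph $N$ of $G$ with finite $2$-edge-connected components
such that $\mu(V(N))<\varepsilon$, and every vertex outside a set of measure
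$\varepsilon$ is enclosed by a single component of $N$.

b. There is a Borel spanning subgraph $W$ of $\Gamma$, with finite components and
even degrees, that contains all edges at $v$ for every $v$ outside a set of
measure $\varepsilon$.
\end{Lem}
\begin{proof}
Take $U$ from lemma \ref{sparse} for $\varepsilon/2$. Let $U_n$ be obtained from
$U$ by deleting the edges between different cells of $\cP_n$, and let $N$ be
obtained from $U_n$ by deleting its bridges. Call a component $K$ of
$\Gamma-V(U)$ \emph{surrounded} if its neighbours in $\Gamma$ all lie in one
component of $N$. These neighbours lie in a finite $2$-edge-connected subgraph of
$U$, so each $K$ is surrounded once $n$ is large. Choose $n$ so that the
components that are not surrounded have total measure less than $\varepsilon/2$.
This proves a.

For b take all edges of $\Gamma$ incident with surrounded components. In the
graph they form, the vertices of odd degree lie in $V(N)$. Each $d_\Gamma(K)$ is
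even, so each component of $N$ contains an even number of these vertices. Adding
a suitable subgraph of each component of $N$ we obtain $W$.
\end{proof}

\begin{Lem}\label{one}
$G$ has a measurable $k$-arc-connected orientation.
\end{Lem}
\begin{proof}
Let $W_0$ have no edges. We choose $N_1,W_1,N_2,W_2,\dots$ in this order by lemma
\ref{level}, and we write $W_n(v)$ for the component of $v$ in $W_n$. By (F2), if
$\varepsilon$ is small enough each time, then every $v$ outside a set of measure
$2^{-n}$ satisfies:
\begin{enumerate}
\item[(i)] $W_{n-1}(v)$ is disjoint from $N_n$ and is a subgraph of $W_n(v)$;
\item[(ii)] some component $N_n(v)$ of $N_n$ encloses $v$ and is a subgraph of
$W_n(v)$.
\end{enumerate}
Indeed, we first choose $N_n$ so that it usually misses $W_{n-1}(v)$ and has a
component enclosing $v$. We then choose $W_n$ so that it usually contains all
edges at $W_{n-1}(v)$, at $N_n(v)$, and at the component of $v$ in
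$G-V(N_n(v))$. By the Borel--Cantelli lemma each $v$ satisfies (i) and (ii) for
all large $n$.

Call $W_n(v)$ \emph{lasting} if $v$ satisfies (i) for every index greater than
$n$. This does not depend on the choice of $v$ in the component. A lasting
component of $W_{n-1}$ misses $N_n$ and lies in a lasting component of $W_n$.
Every edge of $\Gamma$ lies in some lasting component, by (i) and (ii).

Let $K$ be a lasting component of $W_n$, where $n\ge1$. Delete from it the edges
of the lasting components of $W_{n-1}$. What remains is a finite graph with even
degrees, and it contains every component of $N_n$ that is a subgraph of $K$.
Orient it by lemma \ref{ears} so that these components are strongly connected.
The graphs so oriented partition the edges of $\Gamma$. We obtain a balanced
orientation of $\Gamma$. Every finite cut has a finite side, so condition a of
lemma \ref{criterion} holds.

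Let $\delta(S)$ be an infinite cut of $G$ with connected sides, and let $vw$ be
one of its edges. For all large $n$ the graph $N_n(v)$ encloses $v$ and is
strongly connected, and by (i) and (ii) these graphs are disjoint. Each side of
the cut is infinite, is connected and contains $v$ or $w$. So both sides meet
$N_n(v)$, and $N_n(v)$ has an edge of the cut in each direction. This is
condition b.
\end{proof}

\begin{Thm}\label{main}
Let $G$ be a hyperfinite graphing whose components are $2k$-edge-connected. Then
$G$ has a measurable $k$-arc-connected orientation if and only if one can choose
measurably one of the two ends of each odd component. In particular such an
orientation exists if no component has two ends.
\end{Thm}
\begin{proof}
Suppose that the ends can be chosen. We orient the finite components by
\cite{NW}, the one-ended ones by lemma \ref{one} and the two-ended ones by lemma
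\ref{two}.

Conversely, in a $k$-arc-connected orientation exactly $k$ edges enter and $k$
edges leave each tight set. Consider the end cuts of an odd component that split
no tight set. By lemma \ref{tight} their sides differ by finite disjoint unions
of tight sets, so the net flow towards a given end is the same across all of
them. This number is odd. We choose the end for which it is positive.
\end{proof}

\begin{Cor}\label{plusone}
A hyperfinite graphing whose components are $(2k+1)$-edge-connected has a
measurable $k$-arc-connected orientation.
\end{Cor}
\begin{proof}
There are no tight sets, so no component is odd.
\end{proof}

\begin{Ex}
The obstruction occurs for every $k\ge2$. We use a construction of the kind found
in \cite{La} and \cite{BHT}. Let $J$ consist of $2$, $3$ and $k-2$ further
positive even numbers, and let $\alpha$ be irrational. On the quotient of
$\mathbb R/\mathbb Z$ by $x\mapsto-x$ join $x$ to $x\pm j\alpha$ for $j\in J$.
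Almost every component is the Cayley graph of $\mathbb Z$ with generating set
$J$. It is $2k$-regular and $2k$-edge-connected, and it has an end cut of odd
size $\sum_{j\in J}j$. So it is odd. A measurable choice of ends would give a
rotation-invariant set $A\subset\mathbb R/\mathbb Z$ with complement $-A$, which
is impossible by ergodicity.
\end{Ex}

\section{Generalizations}\label{gen}

Theorem \ref{main} applies also to random graphs. We refer to \cite{AL} for
unimodularity and amenability; Cayley graphs of amenable groups are the basic
examples.

\begin{Def}
An orientation of a random simple graph is a \emph{factor of iid} if it is a
measurable function, commuting with isomorphisms, of the graph and of independent
uniform labels on its vertices.
\end{Def}

\begin{Cor}
Suppose that an amenable unimodular random simple graph is almost surely
one-ended and $2k$-edge-connected, or almost surely $(2k+1)$-edge-connected. Then
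it has a factor of iid $k$-arc-connected orientation.
\end{Cor}
\begin{proof}
Take as vertices the isomorphism classes of labelled rooted graphs, and join two
of them if they differ by moving the root to a neighbour. The labels are almost
surely distinct, so the component of a point is the graph that it represents.
Unimodularity makes this a graphing and amenability makes it hyperfinite
\cite[Section 8]{AL}. Apply theorem \ref{main} or corollary \ref{plusone}.
\end{proof}

Two further extensions are left open by our proof. Corollary \ref{small} depends
on hyperfiniteness, and we do not know what happens for general graphings. Also,
Nash-Williams \cite{NW} proved that any finite graph can be oriented with
$\lfloor\lambda(u,v)/2\rfloor$ edge-disjoint directed paths from $u$ to $v$ for
all $u,v$. We do not know whether this stronger theorem holds measurably on
one-ended hyperfinite graphings.

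\end{document}
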